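\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Radiative limit to quantum gates in dipole-coupled molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best controlled-phase gate between two molecules that share a dipole-dipole coupling $V$ and decay collectively at rates $\Gamma_1,\Gamma_2,\Gamma_{12}$. Any local control and any number of auxiliary levels are allowed, and each spontaneous emission counts as a failure. The optimal worst-case fidelity of $e^{i\theta Z_1Z_2}$ is exactly $(\sqrt{1+\xi^2}-\xi\sin\theta)^2$ for $\xi<\tan\theta$, where $\xi^2=(\Gamma_1\Gamma_2-\Gamma_{12}^2)/(4V^2+\Gamma_{12}^2)$. Explicit pulses approach this value with one auxiliary qubit. A shift of the doubly-excited state by up to $0.82|V|$ does not change the optimum. For purely radiative transitions, the smallest \textsc{cnot} error falls as the fourth power of the molecular separation.
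\end{abstract}

\maketitle

Pairs of organic molecules in a host crystal are among the smallest coupled systems available for quantum information processing. Their coherent dipole-dipole coupling has been resolved~\cite{hettich}, and their sub- and superradiant states can now be tuned and addressed~\cite{trebbia,lange}. Reina, Beausoleil, Spiller and Munro~\cite{reina} proposed gates for such a pair, based on the exchange coupling and on a shift of the doubly-excited state, and evaluated the damage done by decay for selected pulses. Related schemes use metastable levels or subradiance to reduce that damage~\cite{brennen,lukin,beige,petrosyan}. These works analyse particular protocols. They leave open how good a gate can be, given that the field which couples the molecules also makes them radiate.

Limits valid for all controls are known in neighbouring problems. For Rydberg atoms there are bounds on the decay error of entanglement generation~\cite{wesenberg,doultsinos}, and one such bound is saturated by a gate at a F\"orster resonance~\cite{norrell}. They hold to first order in the decay rate and assume that the atoms decay independently. Khaneja, Luy and Glaser~\cite{khaneja} found the exact optimum for transferring coherence between two spins with cross-correlated relaxation, which is a task for a single input state. Exact limits for passive linear optics, including photon reflection from one emitter, follow from hyperbolic geometry~\cite{nadarloo}.

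This Letter solves the problem for a two-qubit gate between driven, collectively decaying molecules, to all orders in the decay rates. We bound every protocol by comparing it with the same pulses applied to uncoupled molecules. We then construct pulses that reach the bound.

The system is as follows. Molecule $j=1,2$ has an optical transition $\ket{g}\leftrightarrow\ket{e}$ and a stable register, such as a set of spins, which that transition leaves untouched. It may also have optically dark levels. All dimensions are finite but arbitrary, and the two-level molecules of Ref.~\cite{reina} are the case with no register and no dark levels. Let $\sigma_j=\ket{g}\bra{e}\otimes\mathbb{I}$ and $n_j=\sigma_j^\dagger\sigma_j$. With $\hbar=1$, the Hamiltonian is
\begin{equation}
H=H_1(t)+H_2(t)+V(\sigma_1^\dagger\sigma_2+\sigma_2^\dagger\sigma_1)+\Delta\,n_1n_2 .
\end{equation}
Here $H_j(t)$ is any Hamiltonian of molecule $j$, including its detuning and laser drive, and $\Delta$ is the shift of the doubly-excited state. Decay is described by the usual dissipator~\cite{lehmberg}, $\sum_{jk}\Gamma_{jk}(\sigma_k\rho\sigma_j^\dagger-\frac12\{\sigma_j^\dagger\sigma_k,\rho\})$, with $\Gamma_{jj}=\Gamma_j>0$, real $\Gamma_{12}=\Gamma_{21}$, and $\Gamma_{12}^2<\Gamma_1\Gamma_2$. As long as no emission occurs, the unnormalized state obeys
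\begin{align}
\dot\psi&=-(iH_1+iH_2+\mathcal L)\psi ,\label{nojump}\\
\mathcal L&=\textstyle\sum_{jk}M_{jk}\sigma_j^\dagger\sigma_k+i\Delta\,n_1n_2 .\nonumber
\end{align}
The matrix $M$ can be written
\begin{equation}
M=S\,[1+(c+iv)X]\,S ,
\end{equation}
where $S=\mathrm{diag}(\sqrt{\Gamma_j/2})$, $X$ is the Pauli matrix exchanging the two indices, $c=\Gamma_{12}/\sqrt{\Gamma_1\Gamma_2}$, and $v=2V/\sqrt{\Gamma_1\Gamma_2}$. We assume $(c,v)\neq(0,0)$ and define
\begin{equation}
\xi^2=\frac{1-c^2}{c^2+v^2}=\frac{\Gamma_1\Gamma_2-\Gamma_{12}^2}{4V^2+\Gamma_{12}^2}.
\end{equation}

The target is $U_\theta=e^{i\theta Z_1Z_2}$ with $0<\theta\le\pi/4$. Every nontrivial controlled-phase gate is locally equivalent to one of these, and $\theta=\pi/4$ gives the \textsc{cnot}. A protocol embeds each qubit isometrically in its own molecule and applies $H_j(t)$ for a finite time. It then splits each molecule, by a local isometry, into an output qubit and a remainder. The remainders are discarded and may be entangled with each other. Let $N$ be the resulting map when no emission occurs. Our figure of merit is
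\begin{equation}
\mathcal F=\min_\phi\big\|\bra{\phi}U_\theta^\dagger N\ket{\phi}\big\|^2 ,\label{F}
\end{equation}
where $\phi$ runs over states of the two qubits and a reference system, and the norm is taken in the space of the remainders. Thus $\mathcal F$ is the worst-case probability that nothing is emitted and the output is correct. As in Refs.~\cite{doultsinos,norrell}, every decay is counted as an error. The fidelity under the full master equation is at least $\mathcal F$.

Our main result is that, if $|\Delta|\le2(\sqrt2-1)|V|$, the supremum of $\mathcal F$ over all protocols is
\begin{equation}
\mathcal F_{\rm opt}=
\begin{cases}
\big(\sqrt{1+\xi^2}-\xi\sin\theta\big)^2, & \xi<\tan\theta,\\[2pt]
\cos^2\theta, & \xi\ge\tan\theta .
\end{cases}\label{main}
\end{equation}
The second line is the fidelity of doing nothing. For a \textsc{cnot}, the smallest error is $1-\mathcal F_{\rm opt}=\sqrt2\,\xi+O(\xi^2)$.

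To prove the upper bound, we apply the same controls to a fictitious pair of molecules that are uncoupled but more strongly damped:
\begin{equation}
\dot f=-(iH_1+iH_2+\mathcal K)f,\quad
\mathcal K=\tfrac12\kappa(\Gamma_1n_1+\Gamma_2n_2),
\end{equation}
with $\kappa=R-icv$ and $R=\sqrt{(1-c^2)(1+v^2)}$. Both $f$ and $\psi$ start from the same unit vector. The controls then cancel in the overlap, leaving $\frac{d}{dt}\ip{f}{\psi}=-\bra{f}\mathcal K^\dagger+\mathcal L\ket{\psi}$.

The operators $\mathcal K$ and $\mathcal L$ vanish on unexcited states and preserve the following three kinds of sector. If one molecule is excited and the other is in $\ket g$, we multiply the amplitudes by $S$ and diagonalize $X$; this replaces $\mathcal L$ by $\lambda=1\pm(c+iv)$. If one is excited and the other is dark, a scalar rescaling gives $\lambda=1$. If both are excited, a scalar rescaling gives $\lambda=1+i\delta$, where $\delta=2\Delta/(\Gamma_1+\Gamma_2)$. In each case the same rescaling replaces $\mathcal K$ by $\kappa$. In terms of the rescaled components $f_\alpha,\psi_\alpha$,
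\begin{align}
-\tfrac{d}{dt}\ip{f}{\psi}&=\textstyle\sum_\alpha(\kappa^*+\lambda_\alpha)\ip{f_\alpha}{\psi_\alpha},\nonumber\\
-\tfrac{d}{dt}\|f\|^2&=\textstyle\sum_\alpha2R\,\|f_\alpha\|^2,\label{rates}\\
-\tfrac{d}{dt}\|\psi\|^2&=\textstyle\sum_\alpha2\,\re\lambda_\alpha\,\|\psi_\alpha\|^2 .\nonumber
\end{align}
All these $\lambda$ satisfy
\begin{equation}
|\kappa^*+\lambda|^2\le2(1+v^2+R)\,\re\lambda .\label{lam}
\end{equation}
Indeed, for $\lambda=1\pm(c+iv)$ we have $\kappa^*+\lambda=R+(1\pm c)(1\pm iv)$, and expanding the square gives equality. For $\lambda=1+i\delta$, Eq.~(\ref{lam}) is equivalent to
\begin{equation}
(\delta+cv)^2\le v^2+c^2(1+v^2).\label{window}
\end{equation}
This holds at $\delta=0$. It also holds under our assumption on $\Delta$, which gives $|\delta|\le(\sqrt2-1)|v|\le(\sqrt{1+c^2}-|c|)|v|$. Equation~(\ref{window}) is the only condition on $\Delta$ that the proof uses.

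The right side of Eq.~(\ref{lam}) equals $4\Lambda^2R\,\re\lambda$, where
\begin{equation}
\Lambda^2=\frac{1+\sqrt{1+\xi^{-2}}}{2}=\frac1{1-r^2},\quad r=\sqrt{1+\xi^2}-\xi .
\end{equation}
The Cauchy--Schwarz inequality, applied to the sum and the time integral in Eq.~(\ref{rates}), now gives at the final time
\begin{equation}
|1-\ip{f}{\psi}|\le\Lambda\sqrt{1-\|f\|^2}\,\sqrt{1-\|\psi\|^2}.\label{pick}
\end{equation}
This is an inequality of Schwarz--Pick type. One of the same form is known for passive linear optics~\cite{nadarloo}, and $r$ has the form of the optimal transfer efficiency in Ref.~\cite{khaneja}. Here it holds for saturable molecules under arbitrary driving.

Next we convert Eq.~(\ref{pick}) into a bound on the amplitude to reach any unit vector $\eta$. Write
\[
1-r\ip{f}{\eta}=(1-\ip{f}{\psi})+\ip{f}{\psi-r\eta}.
\]
By Eq.~(\ref{pick}) and Cauchy--Schwarz, the squared modulus of this number is at most
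\[
\big[\Lambda^2(1-\|f\|^2)+\|f\|^2\big]\big[1-\|\psi\|^2+\|\psi-r\eta\|^2\big].
\]
The first bracket is $(1-r^2\|f\|^2)/(1-r^2)$, and the second is $1+r^2-2r\,\re\ip{\eta}{\psi}$. Since $1/r+r=2\sqrt{1+\xi^2}$ and $1/r-r=2\xi$, we obtain
\begin{equation}
\re\ip{\eta}{\psi}\le\sqrt{1+\xi^2}-\xi J,\quad
J=\frac{|1-r\ip{\eta}{f}|^2}{1-r^2\|f\|^2}.\label{key}
\end{equation}

Label the four computational inputs by the eigenvalues $x,y=\pm1$ of $Z_1,Z_2$, and put $\chi_{xy}=e^{-i\theta xy}\bra{x,y}N\ket{x,y}$. These are vectors in the space of the remainders. Choosing $\phi=\sum\sqrt{\pi_{xy}}\ket{x,y}\ket{x,y}_{\rm ref}$ in Eq.~(\ref{F}) shows that every convex combination of the $\chi_{xy}$ has norm at least $\sqrt{\mathcal F}$. We may assume $\mathcal F>0$. Let $\chi$ be the unit vector along the shortest such combination. Then $\re\ip{\chi}{\chi_{xy}}\ge\sqrt{\mathcal F}$ for all four inputs. We apply Eq.~(\ref{key}) to each input with $\eta=e^{i\theta xy}\ket{x,y}\ket\chi$. It remains to show that $J\ge s\equiv\sin\theta$ for at least one of them.

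This is where the absence of coupling in the fictitious evolution matters: its final state is a product $f_x\otimes f'_y$. Write $\ip{x}{f_x}=\alpha_xa_x$ and $\ip{y}{f'_y}=\alpha'_yb_y$, with unit vectors $a_x,b_y$ and $0\le\alpha_x,\alpha'_y\le1$. Define
\begin{equation}
k_{xy}=\ip{\chi}{a_x\otimes b_y},\qquad w_{xy}=e^{-i\theta xy}k_{xy}.
\end{equation}
Then $J\ge|1-\beta w_{xy}|^2/(1-\beta^2)$ with $\beta=r\alpha_x\alpha'_y<1$. The last expression is at least $s$ when
\[
(s+|w_{xy}|^2)\beta^2-2\beta\,\re w_{xy}+1-s\ge0 .
\]
This is true for every $\beta\ge0$ provided that
\begin{equation}
\re w_{xy}\le\sqrt{(1-s)(s+|w_{xy}|^2)} .\label{goal}
\end{equation}

Suppose that Eq.~(\ref{goal}) fails for all four inputs, and let $D_{xy}=1-|w_{xy}|^2\ge0$. Since $\re w\le|w|$, its failure forces $D_{xy}<s$. The right side of Eq.~(\ref{goal}) equals $\cos\theta\sqrt{1-D_{xy}/(1+s)}$. This is concave in $D_{xy}$, so it lies above its chord on $[0,s]$. Let $\bar w$ and $\bar D$ be the averages of $\re w_{xy}$ and $D_{xy}$ over the inputs. Then
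\begin{equation}
\bar w>\cos\theta\,(1-\bar D/m),\qquad m=1+s+\sqrt{1+s}.\label{low}
\end{equation}

For an estimate in the other direction, let $\mu_1\ge\mu_2$ be the singular values of the $2\times2$ matrix $k/2$, so that $\mu_1^2+\mu_2^2=1-\bar D$. The matrix with entries $\frac12e^{i\theta xy}$ has singular values $\cos\theta$ and $s$. Von Neumann's trace inequality gives $\bar w\le\mu_1\cos\theta+\mu_2s$. As $\bar w>0$ and $s\le\cos\theta$, it follows that
\[
\bar w^2\le(1-\bar D)\cos^2\theta+2\mu_1\mu_2\,s\cos\theta .
\]
Comparing with the square of Eq.~(\ref{low}), we find
\begin{equation}
2\mu_1\mu_2\tan\theta>\bar D\,(1-2/m).\label{mid}
\end{equation}

Now $k/2$ is a product of three matrices of unit Hilbert--Schmidt norm, built from $a_x/\sqrt2$, $\chi^*$ and $b_y/\sqrt2$. Horn's inequality~\cite{horn} and H\"older's inequality therefore give $\ell\equiv\mu_1^{2/3}+\mu_2^{2/3}\le1$. With $P=(\mu_1\mu_2)^{2/3}\le\frac14$, we have
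\[
\bar D=1-\ell^3+3P\ell\ge1-\ell+3P\ell\ge3P .
\]
Hence $\mu_1\mu_2\le(\bar D/3)^{3/2}$. Equation~(\ref{mid}) then requires $\bar D>0$ and, because $\bar D<s$,
\begin{equation}
2\tan\theta\,\sqrt{s/27}>1-2/m .
\end{equation}
For $\theta\le\pi/4$, the left side is at most $0.458\,s$. Since $\sqrt{1+s}\ge1+0.4s$, the right side is at least $1.4s/(2+1.4s)\ge0.468\,s$. This contradiction proves Eq.~(\ref{goal}) for some input, and so
\begin{equation}
\sqrt{\mathcal F}\le\sqrt{1+\xi^2}-\xi\sin\theta .\label{upper}
\end{equation}
Equation~(\ref{pick}) remains true when $\Lambda$ is increased, that is, when $\xi$ is decreased. For $\xi\ge\tan\theta$ we may thus replace $\xi$ by $\tan\theta$ in Eq.~(\ref{upper}), which gives $\sqrt{\mathcal F}\le\cos\theta$. This establishes the upper bound in both lines of Eq.~(\ref{main}).

We now construct the optimal gate for $\xi<\tan\theta$. The qubits are stored in the registers, with both molecules in $\ket g$. The register of molecule 1 contains one further qubit, which we call the clock. We apply weak, slowly varying drives,
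\begin{equation}
H_j=\tfrac12d\,\Gamma_jn_j+\epsilon(\sigma_j^\dagger\Omega_j+\Omega_j^\dagger\sigma_j)+\epsilon^2h_j ,
\end{equation}
where $d$ is a real constant. The register operators $\Omega_j$ and $h_j=h_j^\dagger$ are smooth functions of $\tau=\epsilon^2t$ on a fixed finite interval. Eliminating the excited states~\cite{reiter} leaves $d\psi_0/d\tau=-G\psi_0$ for the register state, with
\begin{equation}
G=\sum_{jk}Y_{jk}\Omega_j^\dagger\Omega_k+i(h_1+h_2),\quad Y=(M+idS^2)^{-1}.
\end{equation}

To control the error of this step, complete $\ket{gg}\psi_0$ by the singly-excited amplitudes $\psi_j=-i\epsilon\sum_kY_{jk}\Omega_k\psi_0$ and the doubly-excited amplitude
\[
\psi_{ee}=\frac{-i\epsilon(\Omega_2\psi_1+\Omega_1\psi_2)}{\frac12(\Gamma_1+\Gamma_2)(1+id)+i\Delta}.
\]
The completed vector satisfies Eq.~(\ref{nojump}) up to a residual $O(\epsilon^3)$. The exact propagator is a contraction and the duration is $O(\epsilon^{-2})$, so the total error is $O(\epsilon)$. This holds for any $\Delta$.

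The matrix $SYS$ has eigenvalues $y_\pm=[1+id\pm(c+iv)]^{-1}$. We choose the detuning so that $\re y_+=\re y_-$, which balances scattering through the superradiant and subradiant states. This condition reads
\begin{equation}
c\,d^2-2v\,d+c\,(c^2+v^2-1)=0 .
\end{equation}
For $c=0$ it is solved by $d=0$. Otherwise its roots are the real numbers $d=[v\pm\sqrt{(1-c^2)(c^2+v^2)}]/c$. With this choice, $SYS=y_0+iy_1X$ with $y_1$ real, and
\[
\frac{(\re y_0)^2}{y_1^2}=\frac{4\,\re y_+\,\re y_-}{|y_+-y_-|^2}=\frac{1-c^2}{c^2+v^2}=\xi^2 .
\]
Set $\Omega_1=\sqrt{\Gamma_1/(2|y_1|)}\,A$ and $\Omega_2=\mathrm{sgn}(y_1)\sqrt{\Gamma_2/(2|y_1|)}\,B$. The light shifts, proportional to $\mathrm{Im}\,y_0$, are local, and we cancel them with $h_1$ and $h_2$. What remains is
\begin{equation}
G=\xi(A^\dagger A+B^\dagger B)+i(A^\dagger B+B^\dagger A)+ih ,\label{G}
\end{equation}
where $h$ is a freely chosen Hamiltonian on register 1.

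Fix $0<\vartheta<\pi/2$. Let $u\in(0,1)$ solve $1-u^2=2\xi u\sin\vartheta$, and put $\gamma=\xi+u/\sin\vartheta$. Define $p,q>0$ by $q^2=1-p^2=\frac12(1+\tanh\gamma\tau)$. With $\ket0,\ket1$ the clock states, the pulses are
\begin{align}
A&=Z_1\otimes\big(p^2\ket0\bra1+q^2\ket1\bra0\big),\nonumber\\
B&=-pq\,Z_2,\label{pulses}\\
h&=i\,pq\cot\vartheta\,\big(\ket1\bra0-\ket0\bra1\big).\nonumber
\end{align}
They conserve $Z_1$ and $Z_2$. For $Z_1Z_2=\omega=\pm1$, the clock amplitudes obey
\begin{align}
\frac{dC_0}{d\tau}&=-\xi q^2C_0-pq\,\frac{e^{-i\omega\vartheta}}{\sin\vartheta}\,C_1,\nonumber\\
\frac{dC_1}{d\tau}&=-\xi p^2C_1+pq\,\frac{e^{i\omega\vartheta}}{\sin\vartheta}\,C_0 .
\end{align}
These equations have the exact solution
\begin{equation}
(C_0,C_1)=(p,\;q\,u\,e^{i\omega\vartheta}).
\end{equation}
To check it, use $dp/d\tau=-\gamma pq^2$ and $dq/d\tau=\gamma p^2q$, together with $\gamma=1/(u\sin\vartheta)-\xi$, which follows from the definition of $u$.

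The clock thus passes from $\ket0$ to $\ket1$ and acquires the conditional phase on the way. Such an interpolation between flagged input and output states also underlies optimal quantum query algorithms~\cite{belovs}. Starting in $\ket0$ and restricting the pulses to $|\tau|\le\tau_0$ changes the result by $O(e^{-\gamma\tau_0})$, because the evolution is contractive. Taking $\epsilon\to0$ and then $\tau_0\to\infty$ gives
\begin{equation}
N\to u\,e^{i\vartheta Z_1Z_2}\otimes\ket1,\qquad
\mathcal F\to u^2\cos^2(\theta-\vartheta).
\end{equation}
For $\vartheta=\theta$ the gate is perfect whenever no emission occurs. A slight under-rotation gives the optimum, namely
\begin{equation}
u\,e^{i\vartheta}=\sqrt{1+\xi^2}\,e^{i\theta}-i\xi .
\end{equation}
This choice has $\vartheta>0$ precisely when $\xi<\tan\theta$. It satisfies the equation for $u$ because $|ue^{i\vartheta}+i\xi|^2=1+\xi^2$. Finally, it gives $u\cos(\theta-\vartheta)=\sqrt{1+\xi^2}-\xi\sin\theta$, which completes the proof of Eq.~(\ref{main}).

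The same method bounds the process fidelity $\mathcal F_{\rm pro}\ge\mathcal F$, obtained by taking $\phi$ maximally entangled with the reference in Eq.~(\ref{F}). Choose $\chi$ along the mean of the $\chi_{xy}$ and average Eq.~(\ref{key}) over the inputs. Let $b^2$ be the mean of $(r\alpha_x\alpha'_y)^2$. The matrix with entries $\frac12r\alpha_x\alpha'_yk_{xy}$ has trace norm at most $b$, so the mean of $r\,\re\ip{\eta}{f}$ is at most $b\cos\theta$. By Cauchy--Schwarz, the mean of $J$ is at least $(1-b\cos\theta)^2/(1-b^2)\ge\sin^2\theta$. Therefore
\begin{equation}
\sqrt{\mathcal F_{\rm pro}}\le\sqrt{1+\xi^2}-\xi\sin^2\theta .\label{pro}
\end{equation}
This bound also covers random mixtures of protocols. To leading order, the smallest process error of a \textsc{cnot} lies between $\xi$ and $\sqrt2\,\xi$. We have not determined its exact coefficient.

We can now compare the optimum with the gates of Ref.~\cite{reina}, taking $\Gamma_1=\Gamma_2=\Gamma\ll|V|$. For two bare two-level molecules, the emission rate averaged over inputs is $\Gamma$ to first order, whatever the pulses. A \textsc{cnot} takes a time of at least $\pi/(2|V|)$ when $|\Delta|\le2|V|$~\cite{vidal}. Its leading error is therefore at least $\pi\Gamma/(2|V|)$. The gate~(\ref{pulses}) lowers this by the factor $\pi/\sqrt{2(1-c^2)}$, which is $2.2$ even without collective decay.

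The gain grows at short distances. Consider purely radiative, parallel dipoles perpendicular to the intermolecular axis, and let $z\ll1$ be their separation times the wavenumber. Then $V\simeq3\Gamma/(4z^3)$ and $c\simeq1-z^2/5$, so the optimal \textsc{cnot} error is
\begin{equation}
1-\mathcal F_{\rm opt}\simeq\frac{4}{3\sqrt5}\,z^4 ,
\end{equation}
compared with $2\pi z^3/3$ for bare molecules. At $z=0.1$ these are $6\times10^{-5}$ and $2\times10^{-3}$. By Eqs.~(\ref{main}) and~(\ref{pro}), no control can improve the exponent. Vibronic branching keeps $c$ away from unity and ends the $z^4$ law, but Eq.~(\ref{main}) still applies with the actual rates.

Most of this gain is available without the clock. Constant drives $A=Z_1$, $B=-Z_2$ with $h=0$ in Eq.~(\ref{G}) give a phase gate with $\mathcal F=e^{-2\xi\theta}$. For a \textsc{cnot}, its leading error is $11\%$ above the optimum.

Equation~(\ref{main}) also clarifies the role of the doubly-excited level. The measured pair analysed in Ref.~\cite{reina} has $|\Delta/V|\simeq160/950$, well inside the range of our result. A shift of this size is useful for frequency-selective pulses, but it cannot raise the optimal fidelity. Outside the window~(\ref{window}), our gate still works and Eq.~(\ref{pick}) holds with $\Lambda^2=|1+i\delta+\kappa^*|^2/(4R)$. We do not claim optimality there.

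These limits refer to the Markovian model stated above. Reaching them requires separate control of each molecule and registers that stay coherent during a slow gate. Schemes that repair the state after an emission are not bounded by Eq.~(\ref{main}), since $\mathcal F$ gives them no credit for doing so.

In conclusion, a single combination $\xi$ of the coherent and dissipative couplings fixes the best emission-free controlled-phase gate between two molecules. We have obtained this optimum in closed form for every gate angle, together with pulses that approach it. The argument uses no property specific to molecules, so it applies equally to atoms, quantum dots and colour centres that obey the same master equation.

\end{document}
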